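\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\def\bR{\mathbb R}\def\bZ{\mathbb Z}\def\bT{\mathbb T}
\def\cS{\mathcal S}\def\cY{\mathcal Y}
\def\vo{\mathsf o}\def\vp{\mathsf p}\def\vq{\mathsf q}
\def\vu{\mathsf u}\def\vv{\mathsf v}

\title{Prescribed rich phase transitions in skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which functions occur as the pressure of the central geometric potential on a partially hyperbolic homoclinic class with one-dimensional center and saddles of two indices. The elementary necessary conditions are sufficient, on the whole real line and for $C^\infty$ diffeomorphisms. Moreover, every non-empty countable subset of $\bR$ is the set of first order phase transitions of such a class in a one-step skew product, with all transitions rich.

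We also construct a transitive partially hyperbolic diffeomorphism of $\bT^3$ with infinitely many rich phase transitions. On a chain recurrence class, by contrast, phase transitions can accumulate only at infinity and at the ends of the interval where the pressure is minimal.
\end{abstract}

\maketitle

\section{Introduction}

Topological pressure records the competition between the entropy and the Lyapunov exponents of invariant measures. Let $\Lambda$ be a compact invariant set of a diffeomorphism $F$ with a partially hyperbolic splitting
\[
T_\Lambda M=E^s\oplus E^c\oplus E^u,\qquad \dim E^c=1,
\]
into non-trivial bundles, and let $\varphi=-\log\lVert dF|_{E^c}\rVert$. The \emph{central pressure function} of $\Lambda$ is
\[
P(t)=\sup_\mu\Big(h(\mu)+t\int\varphi\,d\mu\Big),\qquad t\in\bR,
\]
where $\mu$ runs over the ergodic measures on $\Lambda$. An invariant measure attaining this value is an \emph{equilibrium state} for $t\varphi$. A parameter at which $P$ is not real analytic is a \emph{phase transition}. It is of \emph{first order} if $P$ is not differentiable there. We call it \emph{rich} if it has two ergodic equilibrium states with positive entropy and different central exponents.

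Basic sets have no phase transitions \cite{Bow,Rue}. For the non-hyperbolic homoclinic classes introduced in \cite{DHRS} and their relatives, one transition was found in \cite{LOR,DG} and a rich one in \cite{DGR1}. D\'iaz, Gelfert, and Rams \cite{DGR2} then constructed, for each $k$, a transitive set in a step skew product with $k$ rich transitions. We know of no earlier transitive example in this setting with infinitely many. Here we describe all possible pressure functions.

Recall that the homoclinic class of a saddle is the closure of the transverse intersections of the invariant manifolds of its orbit, and that it is transitive \cite{BDV}. We call it \emph{mixed} if it is compact, partially hyperbolic as above, and contains saddles with negative and with positive central exponent. A function $\Psi\colon\bR\to\bR$ is \emph{admissible} if
\begin{itemize}
\item[(P1)] it is convex and Lipschitz,
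\item[(P2)] its supporting lines meet the vertical axis at non-negative heights,
\item[(P3)] $\Psi(0)>0$, and $\Psi(t)\to+\infty$ as $|t|\to\infty$.
\end{itemize}
We write $\Psi'_\pm$ for its one-sided derivatives.

\begin{maintheorem}\label{t1}
Let $M$ be a manifold of dimension at least $3$. A function $\Psi$ is the central pressure function of a mixed homoclinic class of a $C^\infty$ diffeomorphism of $M$ if, and only if, it is admissible.

The class can be chosen so that the saddles of either index are dense in it and so that, for every $t$ and either sign, $t\varphi$ has an ergodic equilibrium state with average $\int\varphi\,d\mu=\Psi'_\pm(t)$ and entropy $\Psi(t)-t\Psi'_\pm(t)$.
\end{maintheorem}

Near the class, our diffeomorphisms are skew products with interval fibers over an affine horseshoe (times a strong contraction if $\dim M>3$). Such a map is \emph{one-step} if the fiber map depends only on the current symbol, so that only finitely many fiber maps are involved.

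\begin{maintheorem}\label{t2}
If $\Psi$ is admissible and $\Psi'_-(t_*)<0<\Psi'_+(t_*)$ for some $t_*$, then the diffeomorphism in Theorem~\ref{t1} can be chosen to be a one-step skew product near the class.
\end{maintheorem}

\begin{maincorollary}\label{c3}
For every non-empty finite or countable set $T\subset\bR$ there is a $C^\infty$ one-step skew product with a mixed homoclinic class whose set of first order phase transitions is exactly $T$. All these transitions are rich, and $P$ is affine on each interval disjoint from $T$.
\end{maincorollary}

A convex function has at most countably many corners, so no larger set can occur. Taking $T\subset(-\infty,0)$ finite gives the main theorem of \cite{DGR2}, with prescribed parameters. Taking $T=\mathbb Q$ gives a dense set of rich transitions.

It is natural to ask what remains true when $\Lambda$ is the whole manifold. There can still be infinitely many transitions, but their position is restricted.

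\begin{maintheorem}\label{t4}
There are a transitive partially hyperbolic $C^\infty$ diffeomorphism of $\bT^3$ and a sequence $0<t_1<t_2<\cdots\to\infty$ such that the central pressure function of $\Lambda=\bT^3$ is real analytic outside $\{0,\pm t_1,\pm t_2,\dots\}$ and has a rich first order phase transition at each $\pm t_n$.
\end{maintheorem}

\begin{maintheorem}\label{t5}
Let $\Lambda$ be a partially hyperbolic chain recurrence class, with one-dimensional center, of a $C^\infty$ diffeomorphism of a closed manifold. Near any parameter at which $P$ does not attain its minimum, $P$ is the maximum of finitely many real analytic functions. Hence phase transitions can accumulate only at $\pm\infty$ and at the endpoints of the interval on which $P$ is minimal.
\end{maintheorem}

In particular, a class with a dense set of transitions is never an entire chain recurrence class. We leave two questions open: whether the corner in Theorem~\ref{t2} is needed, and whether the transitions of a transitive diffeomorphism of a closed manifold can accumulate at a finite parameter.

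Let us describe the construction behind Theorems~\ref{t1} and~\ref{t2}. As in \cite{DGR1,DGR2}, the equilibrium states live on ``lateral'' pieces of the class, and an orbit can pass close to these only at the cost of a long stay near a saddle. In those papers the pieces are finitely many horseshoes. Here the fiber dynamics acts as a filter: an orbit that follows a lateral word can return to the core of the class only if the word belongs to a prescribed language. In the one-step case the whole language is stored in the digits of two real numbers. The homoclinic orbits can then be listed exactly, and the lateral pieces can be sub-shifts far from finite type.

Infinitely many transitions were known for infinitely renormalizable quadratic maps \cite{Dob}, where transitivity fails, for countable Markov shifts \cite{Sar}, and for continuous potentials on full shifts \cite{KQW}. The result closest to Theorem~\ref{t1} is due to Kucherenko and Quas \cite{KQ}. They realize every function satisfying (P1) and (P2) on a half-line $(\alpha,\infty)$, $\alpha>0$, by a continuous potential on a full shift. Their potentials are not H\"older, and H\"older potentials on a full shift have no transitions. From \cite{KQ} we take the idea of assigning a sub-shift to each supporting line and of using Sturmian sequences for this purpose. The example in Theorem~\ref{t4} has two invariant tori, as in \cite{Kan}, and the oscillation between them adapts an idea from the study of zero temperature limits \cite{CH,CR}. Theorem~\ref{t5} is an application of the theory of Buzzi, Crovisier, and Sarig \cite{BCS}, and is not used in the other proofs.

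Section~\ref{s:base} constructs the sub-shifts, and Section~\ref{s:real} places them in a homoclinic class. Theorems~\ref{t1} and~\ref{t2} and Corollary~\ref{c3} are proved in Section~\ref{s:proof}, and Theorems~\ref{t4} and~\ref{t5} in Sections~\ref{s:torus} and~\ref{s:chain}.

\section{Base dynamics}\label{s:base}

We construct sub-shifts whose ergodic measures have prescribed frequencies and entropies.

\subsection{Construction of sub-shifts}

The elements $i=(i',i'')$ of $\{0,1\}^2$ are called \emph{types}. For $r=(r',r'')$ and $\theta$ in $[0,1]^2$, define a sequence of types $y(r,\theta)$ by
\[
y_k=\lfloor (k+1)r+\theta\rfloor-\lfloor kr+\theta\rfloor,\qquad k\in\bZ,
\]
with integer parts taken in each coordinate. Given a non-empty compact set $R\subset[0,1]^2$, let $Y_R$ be the closure of the set of these sequences with $r\in R$. It is a sub-shift.

\begin{lemma}\label{l:Y}
The sub-shift $Y_R$ has zero entropy, and the set of vectors $\int y_0\,d\nu$, with $\nu$ ergodic on $Y_R$, is exactly $R$.
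\end{lemma}

\begin{proof}
The first coordinates of $y_0,\dots,y_{n-1}$ are determined by the position of $(r',\theta')$ relative to the $O(n^2)$ lines $kr'+\theta'=m$, where $0\le k\le n$ and $0\le m\le n+1$. The same holds for the second coordinates. So the number of words of length $n$ grows polynomially.

The sequence $y(r,\theta)$ satisfies
\[
\lVert y_m+\dots+y_{m+n-1}-nr\rVert_\infty\le1\qquad\text{for all }m\in\bZ,\ n\ge1.
\]
By compactness, every point of $Y_R$ satisfies these inequalities for some $r\in R$. Applying this to a generic point gives $\int y_0\,d\nu\in R$. Conversely, every ergodic measure on the orbit closure of $y(r,0)$ has mean $r$.
\end{proof}

\subsection{Entropy}

Fix an integer $D\ge2$. Take an alphabet with $D^{i'}$ letters of type $i$, for each $i$. Let $X_R$ be the sub-shift of all sequences of letters whose sequence of types lies in $Y_R$. For an invariant measure $\nu$, let $r(\nu)=(r'(\nu),r''(\nu))$ be the mean type of the letter at time zero.

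\begin{proposition}\label{p:X}
Every ergodic measure $\nu$ on $X_R$ satisfies $r(\nu)\in R$ and $h(\nu)\le r'(\nu)\log D$. For every $r\in R$ there is an ergodic measure on $X_R$ with $r(\nu)=r$ and $h(\nu)=r'\log D$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:Y}, $r(\nu)\in R$ and the process of types has zero entropy. Hence $h(\nu)$ is the conditional entropy of the letters given the types, which is at most $r'(\nu)\log D$. To get equality, draw the types from an ergodic measure with mean $r$ and then choose the letters independently and uniformly. The resulting measure is a factor of the product of an ergodic and a Bernoulli measure, so it is ergodic.
\end{proof}

\subsection{Generating sequences}

List the words of $Y_R$ as $w_1,w_2,\dots$ in order of length. Form the one-sided sequences
\[
c(R)=w_1w_2w_3\cdots=c_0c_1c_2\cdots,\qquad
\tilde c(R)=\cdots w_3w_2w_1=\cdots\tilde c_2\tilde c_1\tilde c_0 .
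\]

\begin{lemma}\label{l:c}
Let $Y'$ be the sub-shift of sequences all of whose words occur in $c(R)$. Then $Y_R\subset Y'$, and every invariant measure on $Y'$ is carried by $Y_R$. The same holds for $\tilde c(R)$.
\end{lemma}

\begin{proof}
The inclusion is clear. A word $w$ that does not occur in $Y_R$ can occur in $c(R)$ or $\tilde c(R)$ only across a junction between consecutive words $w_j$. Since $|w_j|\to\infty$, it occurs $o(n)$ times in a subword of length $n$, uniformly in the subword. So its cylinder has measure zero.
\end{proof}

\section{Smooth realization}\label{s:real}

This section proves the following statement. Write $\gamma(\mu)=\int\varphi\,d\mu$.

\begin{proposition}\label{p:main}
Let $\dim M\ge3$ and $\delta>0$. Let $\cS\subset[0,\infty)\times\bR$ be a compact set containing points $(h,\gamma)$ with $\gamma<0$ and with $\gamma>0$. There is a $C^\infty$ diffeomorphism $F$ of $M$ with a mixed homoclinic class $\Lambda$, in which the saddles of either index are dense, such that:
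\begin{enumerate}
\item every point of $\cS$ equals $(h(\mu),\gamma(\mu))$ for some ergodic $\mu$ on $\Lambda$;
\item for every ergodic $\mu$ on $\Lambda$, either $h(\mu)\le\delta$ and $|\gamma(\mu)|\le\delta$, or there is $h\ge h(\mu)$ with $(h,\gamma(\mu))\in\cS$.
\end{enumerate}
If $\cS$ has no point with $\gamma=0$, then $F$ can be chosen one-step.
\end{proposition}

\subsection{The underlying iterated function systems}

A \emph{diagram} is a finite directed graph whose edges we call \emph{arrows}. Each arrow $a$ carries a compact interval $W_a$, its \emph{window}, and a $C^\infty$ map $f_a\colon W_a\to\bR$ with positive derivative. A path $a_0a_1\cdots$ is \emph{legal from $x$} if $x\in W_{a_0}$, $f_{a_0}(x)\in W_{a_1}$, and so on. We use Diagram~I for general $\cS$ and Diagram~II for the one-step statement.

\subsubsection{Choice of constants}
Take $b\ge100$ with $\log b\ge\max_\cS|\gamma|$. For Diagram~I, take $D$ with $\log D\ge\max_\cS h$ and put
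\begin{equation}\label{e:G}
\Gamma(r)=\big(r'\log D,\ (2r''-1)\log b\big).
\end{equation}
The compact set $R=\Gamma^{-1}(\cS)$ lies in $[0,1]^2$ and $\Gamma(R)=\cS$.

For Diagram~II, take an integer $L\ge2$ with $L\ge\log b/\min_\cS|\gamma|$, then take $D$ with $\log D\ge L\max_\cS h$, and put
\begin{equation}\label{e:Gpm}
\Gamma^\pm(r)=\frac{(r'\log D,\ \pm\log b)}{1+(L-1)r''},\qquad r\in[0,1]^2.
\end{equation}
The compact sets $R^\pm=(\Gamma^\pm)^{-1}(\cS)$ satisfy $\Gamma^\pm(R^\pm)=\cS\cap\{\pm\gamma>0\}$.

\subsubsection{The core}
Let $C=[12,13]$. Let $J$ be a non-degenerate compact interval in the interior of $C$, with midpoint $x_o$. Both diagrams have a vertex $\vo$ with five loops $g_0,\dots,g_4$, which have window $C$ and map $C$ into itself. The maps $g_0,g_1,g_2$ are the homotheties of ratio $1/2$ centered at $x_o$ and at the two endpoints of $J$. The maps $g_3$ and $g_4$ agree with $g_1^{-1}$ on $g_1(J)$ and with $g_2^{-1}$ on $g_2(J)$, respectively.

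An \emph{excursion} is a path from $\vo$ to $\vo$, with no visit to $\vo$ in between, that is legal from some point of $C$. The loops at the vertices $\vu$ and $\vv$ below are called \emph{lateral}. At each of these vertices there is one loop for each letter of the alphabet of Section~\ref{s:base}. In the tables, $i$ is the type of that letter.

\subsubsection{Diagram I}
The remaining arrows are
\[
\begin{array}{l|l|l}
\text{arrow}&\text{map}&\text{window}\\ \hline
\vo\to\vp& x& C\\
\vp\to\vp& x/b&[0,13]\\
\vp\to\vu& x&[0,13]\\
\vu\to\vu& b^{1-2i''}x&[0,1/4]\\
\vu\to\vq& x+\eta&[0,13]\\
\vq\to\vq& bx&[0,1/4]\\
\vq\to\vo&\text{affine onto }C&[1,5/4]
\end{array}
\]
The arrow $\vu\to\vq$ is the only one whose map depends on the past. If it is immediately preceded by $\vp\to\vu$ and then a non-empty word $w$ of $X_R$, we set $\eta=b^{-|w|^2}$. Otherwise $\eta=0$.

\subsubsection{Diagram II}
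Number the four types by digits $d(i)\in\{1,2,3,4\}$. With $c=c(R^-)$ and $\tilde c=\tilde c(R^+)$, put
\[
z_k=\sum_{j\ge0}d(c_{k+j})\,b^{-j},\qquad \tilde z_k=\sum_{j\ge0}d(\tilde c_{k+j})\,b^{-j}.
\]
Then $z_k=d(c_k)+z_{k+1}/b$ and $0<z_k-d(c_k)<0.05$, and likewise for $\tilde z_k$. The remaining arrows are
\[
\begin{array}{l|l|l}
\text{arrow}&\text{map}&\text{window}\\ \hline
\vo\to\vp& x& C\\
\vp\to\vp& x/b&[0,13]\\
\vp\to\vu& x+z_0&[0,13]\\
\vu\to\vu& b(x-d(i))&[d(i),d(i)+1/4]\\
\vu\to\vo&\text{affine onto }C&[13,18]\\ \hline
\vo\to\vv& x&C\\
\vv\to\vv& d(i)+x/b&[1,13]\\
\vv\to\vq& x-\tilde z_0&[1,13]\\
\vq\to\vq& bx&[-1/4,1/4]\\
\vq\to\vo&\text{affine onto }C&[7,12]
\end{array}
\]
Here no map depends on the past.

\subsubsection{Excursions}
For a vertex $\mathsf x$, let $\Omega_{\mathsf x}$ be the set of points reached at $\mathsf x$ by legal paths starting at $\vo$ from points of $C$. Thus $\Omega_\vo=C$.

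\begin{lemma}\label{l:exc}
Both diagrams have the following properties.
\begin{enumerate}
\item If the arrow $a$ starts at $\mathsf x$, then $\Omega_{\mathsf x}\setminus W_a$ is empty or at positive distance from $W_a$.
\item Every excursion is legal from every point of $C$ and maps $C$ into $C$.
\item At least half of the arrows of an excursion are not lateral.
\item In Diagram I, the lateral words occurring in excursions are exactly the words of $X_R$. In Diagram II, they are exactly the words whose word of types occurs in $c$ (at $\vu$) or in $\tilde c$ (at $\vv$).
\end{enumerate}
\end{lemma}

\begin{proof}
We follow a point $x\in C$ and use $14/b\le0.14$ throughout.

\emph{Diagram I.} At $\vp$ and $\vu$ the point is $b^{-m}x$, where $m\ge0$ depends only on the path. A lateral arrow is legal exactly when $m\ge1$, and it changes $m$ by $\pm1$. Let $w$ be the lateral word and $k=|w|^2$. On arrival at $\vq$,
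\[
b^{-m}x+\eta\in
\begin{cases}
b^{-k}[1,5/4]&\text{if }\eta\ne0\text{ and }m>k,\\
b^{-m}[12,14]&\text{otherwise.}
\end{cases}
\]
In the first case the only legal continuation is $k$ loops at $\vq$ followed by $\vq\to\vo$. In the second case the point is carried to $[12,14]$, where no arrow is legal. This gives (1) and (2), and (3) follows from $k\ge|w|$. The first case requires $w$ to be a word of $X_R$. Every non-empty word of $X_R$ gives the first case after more than $k+|w|$ loops at $\vp$. This proves (4).

\emph{Diagram II, through $\vu$.} After $n$ loops at $\vp$, the point enters $\vu$ as $z_0+b^{-n}x$. For $k<n$, the point $z_k+b^{k-n}x$ lies in $[d(c_k),d(c_k)+1/4]$. So exactly the loops of type $c_k$ are legal, and they send it to $z_{k+1}+b^{k+1-n}x$. Finally $z_n+x\in[13,18]$, where only $\vu\to\vo$ is legal. These excursions therefore consist of $n$ loops at $\vp$, an arbitrary lateral word with types $c_0\cdots c_{n-1}$, and three connecting arrows.

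\emph{Diagram II, through $\vv$.} Every lateral word is legal. If its types are $e_{n-1},\dots,e_0$ in order of time, the point enters $\vq$ as
\[
\sum_{j<n}d(e_j)b^{-j}+b^{-n}x-\tilde z_0 .
\]
If $e_j=\tilde c_j$ for all $j<n$, this equals $b^{-n}(x-\tilde z_n)\in b^{-n}[7,12]$. The only legal continuation is then $n$ loops at $\vq$ followed by $\vq\to\vo$. Otherwise let $j$ be the least index with $e_j\ne\tilde c_j$. The point equals
\[
b^{-j}\big(d(e_j)-d(\tilde c_j)+(x'-\tilde z_{j+1})/b\big)\quad\text{for some }x'\in[1,13].
\]
After $j$ forced loops its modulus lies in $[3/4,4]$, where no arrow is legal. These two descriptions give (1)--(4) for Diagram II.
\end{proof}

\subsubsection{Durations}
Let $\Theta$ bound both the logarithm of the number of arrows and all the functions $|\log f_a'|$. Fix an integer $N\ge2\Theta/\delta$. Each non-lateral arrow gets \emph{duration} $N$. A lateral arrow of type $i$ gets duration $1$ in Diagram~I and $1+(L-1)i''$ in Diagram~II.

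\subsection{The diffeomorphism}

Subdivide each arrow of duration $\ell$ into $\ell$ consecutive \emph{edges}. The first edge carries the map and the window of the arrow. The others carry the identity with window $[-b,b]$. All windows and their images lie in $[-b,b]$. Define $\Omega_{\mathsf x}$ for the new vertices as before.

Place one copy of $[-b,b]$ for each vertex inside $(0,1)$, disjointly, by affine maps with a common slope $\kappa>0$. In these coordinates each edge $e$ has a window $W_e\subset(0,1)$ and a map $f_e\colon W_e\to(0,1)$, where for the moment we put $\eta=0$. Let $\Omega\subset(0,1)$ be the union of the copies of the sets $\Omega_{\mathsf x}$. By Lemma~\ref{l:exc}(1), each $W_e$ has an open interval neighborhood $W_e'\subset(0,1)$ with $W_e'\cap\Omega\subset W_e$. Extend $f_e$ to a $C^\infty$ map $[-3,4]\to(-2,3)$ with positive derivative such that
\begin{equation}\label{e:trap}
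f_e\big([-3,4]\setminus W_e'\big)\subset(-2,-1)\cup(2,3).
\end{equation}

Let $\Phi$ be Smale's horseshoe map, embedding a convex disc $\mathbb D\supset[0,1]^2$ into its interior, with one leg for each edge. On the strip of $e$ it is affine and diagonal in coordinates $(s,u)$. It expands $u$ by $\lambda^{-1}$ and acts on $s$ by a contraction $\sigma_e$ of ratio $\lambda$. Points outside the square never enter it. We take $\lambda$ so small that $\lambda<f_e'<\lambda^{-1}$ for all $e$.

For Diagram~I we must write $\eta$ as a smooth function of the coordinate $s$, which encodes the past. Choose an open interval $V\supset[0,1]$ such that the sets $\sigma_e(V)$ are pairwise disjoint subsets of $V$. Choose a $C^\infty$ function $0\le\zeta\le1$, supported in $V$ and equal to $1$ on $[0,1]$. For a word $v=v_1\cdots v_n$ of edges put $\sigma_v=\sigma_{v_n}\circ\dots\circ\sigma_{v_1}$. Let $e_*$ be the last edge of $\vp\to\vu$ and set
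\[
\eta(s)=\sum_w b^{-|w|^2}\,\zeta\big(\sigma_{e_*w}^{-1}(s)\big),
\]
summing over the non-empty words of $X_R$. No word $e_*w$ is a suffix of another, so the supports are disjoint. Hence $0\le\eta<1$, and $\eta$ takes the required values on the horseshoe. Each term has $C^k$ norm $O(b^{-|w|^2}\lambda^{-k|w|})$, and there are at most exponentially many words of each length. So $\eta$ is $C^\infty$.

On the box $B=\mathbb D\times[-3,4]\times[-1,1]^{\dim M-3}$ define
\[
F(z,x,y)=(\Phi(z),f_z(x),\lambda y).
\]
For $z$ near the strip of $e$ we put $f_z=f_e$. The only exception is the first edge of $\vu\to\vq$ in Diagram~I, for which $f_z=f_e+\kappa\eta(s)$. The maps $[-3,4]\to(-3,4)$ with positive derivative form a convex set, so a partition of unity extends $f_z$ to all $z\in\mathbb D$.

The map $F$ is an orientation preserving embedding of $B$ into its interior. By the disc theorem \cite{Pal} it extends to a compactly supported diffeomorphism of $\bR^{\dim M}$, and hence, through a chart, to a diffeomorphism of $M$. We use the Euclidean metric on $B$. Another metric changes $\varphi$ only by a coboundary.

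Over the horseshoe, $dF$ is triangular with dominated diagonal entries. So the maximal invariant subset of $B$ over the horseshoe is partially hyperbolic, with $E^c$ the $x$-direction. For Diagram~II the map is one-step.

\subsection{The homoclinic class}

Let $O$ be the periodic point whose itinerary repeats the edges of $g_0$ and whose central coordinate is $x_o$ at the start of this arrow. It is a saddle with contracting center. Let $\Lambda$ be its homoclinic class.

\begin{lemma}\label{l:hom}
The orbits homoclinic to the orbit of $O$ are exactly those with itinerary $g_0^\infty\,\omega\,g_0^\infty$, where $\omega$ is a finite concatenation of excursions, with central coordinate $x_o$ at the start of $\omega$, and with $y=0$. All of them are transverse.
\end{lemma}

\begin{proof}
A homoclinic orbit stays in $B$, because $F(B)\subset B$. It projects to a homoclinic orbit of $\Phi$, which lies in the horseshoe. In the remote past its itinerary is that of $O$. Since $g_0$ and $y\mapsto\lambda y$ are contractions, backward convergence forces its coordinates $x$ and $y$ to equal those of the orbit of $O$ at these times. In particular $x\in\Omega$.

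Suppose that the itinerary so far is a legal path, with current point $x\in\Omega$, and that the next symbol is $e$. If $x\in W_e$, then $e$ continues the path legally and the new point is in $\Omega$. Otherwise $x\notin W_e'$. By \eqref{e:trap} and $0\le\kappa\eta<1$, the central coordinate then leaves $(0,1)$ and never returns, which is impossible. So the whole itinerary is a legal path that begins and ends with $g_0^\infty$.

Conversely, every such $\omega$ is legal from $x_o$ by Lemma~\ref{l:exc}(2), and $x_o$ attracts $C$ under $g_0$. So the corresponding orbit is homoclinic. Finally, the local stable manifold of $O$ is the product of a stable curve of $\Phi$ with the directions $x$ and $y$, while the unstable manifold projects diffeomorphically to an unstable curve of $\Phi$. This gives transversality.
\end{proof}

\begin{lemma}\label{l:dense}
The saddles with contracting center and those with expanding center are both dense in $\Lambda$. In particular, $\Lambda$ is mixed.
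\end{lemma}

\begin{proof}
The saddles homoclinically related to $O$ are dense in $\Lambda$ and have contracting center. Now fix $\omega$ as in Lemma~\ref{l:hom}. Let $f$ be the map of the path $\omega_n=g_0^n\omega g_0^n$, with $n$ so large that $f(J)\subset J$. Since $J=g_1(J)\cup g_2(J)$, some composition $g$ of $g_1$ and $g_2$ satisfies $g(J)\subset f(J)$ and $g'<\min_Jf'$. A word $\xi$ in $g_3,g_4$ induces $g^{-1}$ on $g(J)$. The contraction $f^{-1}\circ g$ of $J$ has a fixed point $x_*$. This gives a periodic orbit with itinerary $(\omega_n\xi)^\infty$ and expanding center.

Words $\xi'$ in $g_1,g_2$ move $x_o$ arbitrarily close to $x_*$. Hence the homoclinic orbits with itineraries $g_0^\infty\xi'(\omega_n\xi)^kg_0^\infty$, $k\ge1$, accumulate on this periodic orbit, which therefore lies in $\Lambda$. As $n\to\infty$, these periodic orbits accumulate on the homoclinic orbit of $\omega$.
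\end{proof}

\subsection{Proof of Proposition~\ref{p:main}}

It remains to prove (1) and (2). Let $Z$ be the sub-shift of itineraries of points of $\Lambda$. By Lemma~\ref{l:hom} and compactness, $Z$ consists of the paths all of whose finite subpaths occur in concatenations of excursions. Moreover, the central coordinate of a point of $\Lambda$ lies in the window of its current edge. So $\varphi=-\log f_a'$ on the first edge of an arrow $a$, and $\varphi=0$ on the other edges.

The fibers of $\Lambda\to Z$ are subsets of intervals, on which $F$ is monotone. They carry no entropy, so the projection preserves the entropy of every invariant measure \cite{LW}.

Let $\mu$ be ergodic on $\Lambda$. Inducing on the times at which an arrow begins gives an ergodic measure $\nu$ on sequences of arrows. Let $\bar\ell$ be the mean duration of an arrow under $\nu$. By the formulas of Abramov and Kac,
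\begin{equation}\label{e:abr}
h(\mu)=h(\nu)/\bar\ell\le\Theta/\bar\ell,\qquad|\gamma(\mu)|\le\Theta/\bar\ell .
\end{equation}

If $\nu$-typical paths visit $\vo$, they are concatenations of excursions, and $\bar\ell\ge N/2$ by Lemma~\ref{l:exc}(3). Otherwise $\nu$ is carried by the loops at a single vertex, because the diagram without $\vo$ has no other cycles. If this vertex is $\vp$ or $\vq$, then $\bar\ell=N$. In all these cases \eqref{e:abr} gives $h(\mu)\le\delta$ and $|\gamma(\mu)|\le\delta$.

In the remaining case the vertex is $\vu$ or $\vv$. By Lemmas~\ref{l:exc}(4) and~\ref{l:c}, $\nu$ is carried by $X_R$ in Diagram~I. In Diagram~II it is carried by $X_{R^-}$ at $\vu$ and by $X_{R^+}$ at $\vv$. Put $r=r(\nu)$.

In Diagram~I we have $\bar\ell=1$ and $\gamma(\mu)=(2r''-1)\log b$. In Diagram~II we have $\bar\ell=1+(L-1)r''$, and $\gamma(\mu)$ equals $-\log b/\bar\ell$ at $\vu$ and $\log b/\bar\ell$ at $\vv$. Compare this with \eqref{e:G} and \eqref{e:Gpm}. By Proposition~\ref{p:X}, the corresponding point $\Gamma(r)$ or $\Gamma^\pm(r)$ belongs to $\cS$. Its second coordinate is $\gamma(\mu)$ and its first coordinate is at least $h(\mu)$. This proves (2).

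For (1), write a given point of $\cS$ as $\Gamma(r)$ or $\Gamma^\pm(r)$, and take the measure attaining equality in Proposition~\ref{p:X}. By Lemma~\ref{l:exc}(4), subdividing the arrows turns it into an ergodic measure on $Z$. Its invariant lifts to $\Lambda$ form a non-empty compact convex set whose extreme points are ergodic. By the computation above, any of these has the required entropy and average. \qed

\begin{remark}
Let $\Sigma\subset\bR$ be compact. Apply Proposition~\ref{p:main} to the set of points $(1,\gamma)$ with $-\gamma\in\Sigma\setminus(-\delta,\delta)$ or $\gamma=\pm\delta$. We get a class of a one-step skew product whose set of central exponents of ergodic measures coincides with $\Sigma$ outside $[-\delta,\delta]$. So the central spectrum can have infinitely many gaps. This is a non-generic phenomenon; see \cite{ABCDW,DGWY} for the $C^1$-generic situation.
\end{remark}

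\section{Proofs of Theorems~\ref{t1} and~\ref{t2}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $P$ be the central pressure function of a mixed class. Property (P1) follows from the definition of $P$. Since entropies are non-negative,
\begin{equation}\label{e:hom}
P(st)\le sP(t)\qquad\text{for all }s\ge1 .
\end{equation}
If $\gamma$ is the slope of a supporting line at $t$, then $P(t)+t\gamma\le P(2t)\le2P(t)$. So $P(t)-t\gamma\ge0$, which is (P2). The class is not a single orbit, so it contains a horseshoe and $P(0)>0$. The saddles of the two indices give $P(t)\to+\infty$ at both ends.

Conversely, let $\Psi$ be admissible. Let $\cS$ be the closure of the set of pairs
\[
\big(\Psi(t)-t\Psi'_\pm(t),\ \Psi'_\pm(t)\big),\qquad t\in\bR .
\]
It is a compact subset of $[0,\Psi(0)]\times\bR$, it contains slopes of both signs, and
\[
\Psi(t)=\max_{(h,\gamma)\in\cS}(h+t\gamma).
\]
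In particular $\Psi$ satisfies \eqref{e:hom}, which together with (P3) shows that $\Psi>0$ everywhere. Since $\Psi$ grows linearly at both ends, there is $\delta>0$ with $\Psi(t)>\delta(1+|t|)$ for all $t$.

Apply Proposition~\ref{p:main} to $\cS$ and $\delta$. Item (1) gives $P\ge\Psi$ and item (2) gives $P\le\Psi$. Item (1) also provides the equilibrium states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
By convexity, every slope in $\cS$ is at most $\Psi'_-(t_*)$ or at least $\Psi'_+(t_*)$. So the last assertion of Proposition~\ref{p:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c3}]
Enumerate $T$ as $t_1,t_2,\dots$. Choose $a_n>0$ with $a_1>\sum_{n\ge2}a_n$ and $\sum a_n|t_n|<\infty$, and put
\[
\Psi(t)=1+\sum_na_n\big(|t_n|+|t-t_n|\big).
\]
This function is convex and Lipschitz, its set of corners is $T$, and it is affine on intervals disjoint from $T$. Its supporting lines meet the vertical axis at height at least $1$, and $\Psi'_-(t_1)<0<\Psi'_+(t_1)$. So Theorem~\ref{t2} applies. At each $t_n$ it gives two ergodic equilibrium states with different averages and entropy at least $1$.
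\end{proof}

\section{Proof of Theorem~\ref{t4}}\label{s:torus}

Let $A$ be a hyperbolic automorphism of $\bT^2$. Passing to a power, assume that it expands by a factor greater than $3$ and has an invariant set conjugate to the full shift on the symbols $0,\dots,5$. Let $K_+$ correspond to the sequences in $0,1,2$ containing at most one $2$. Let $K_-$ correspond to the sequences in $3,4,5$ containing at most one $5$. These are disjoint compact invariant sets of entropy $\log2$. Every neighborhood of either set contains a compact invariant set of strictly larger entropy: allow the third symbol to recur with long gaps.

Let $\cY_0$ be the set of $C^\infty$ functions $\psi\colon\bT^2\to[-1,1]$ equal to $1$ near $K_+$ and to $-1$ near $K_-$. Its closure $\cY$ in the $C^\infty$ topology is a Baire space. Regard the circle as the projective line $\bR\cup\{\infty\}$. For $\psi\in\cY$ define
\[
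F_\psi(z,x)=\big(Az,\,-e^{\psi(z)}x\big).
\]
The fiber derivatives have modulus in $[e^{-1},e]$, so $F_\psi$ is a partially hyperbolic diffeomorphism of $\bT^3$. Let $Q(t)$ be the pressure of $t\psi$ for $A$, and put $\Delta_\psi(t)=Q(t)-Q(-t)$. Both functions are real analytic \cite{Rue}. We write $S_n$ for Birkhoff sums.

\begin{lemma}\label{l:max}
The central pressure function of $F_\psi$ is $\max\{Q(t),Q(-t)\}$.
\end{lemma}

\begin{proof}
On the invariant tori $x=\infty$ and $x=0$ we have $\varphi=\psi$ and $\varphi=-\psi$, respectively. Elsewhere the fiber maps are translations in the coordinate $\log|x|$. By Poincar\'e recurrence, every ergodic measure not carried by the two tori has zero central exponent. Its entropy is at most $h_{\rm top}(A)=Q(0)$, and $Q(0)\le\max\{Q(t),Q(-t)\}$ by convexity.
\end{proof}

\begin{lemma}\label{l:gen}
For a residual set of $\psi\in\cY$:
\begin{enumerate}
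\item $\Delta_\psi$ takes both signs at arbitrarily large $t$;
\item all positive zeros of $\Delta_\psi$ are simple;
\item $F_\psi$ is transitive.
\end{enumerate}
\end{lemma}

\begin{proof}
Each property follows from countably many open conditions. We show that any $\psi\in\cY_0$ can be approximated by functions satisfying a given one of them. Fix a smooth $g\ge0$, not identically zero, with compact support in the non-empty open set $\{|\psi|<1\}$. Then $\psi+sg\in\cY_0$ for small $|s|$.

(1) The condition that $\Delta_\psi(t)>0$ for some $t>m$ is open. Choose $\psi_n\in\cY_0$, all equal to $1$ on a fixed neighborhood of $K_+$, with $\bigcap_n\{\psi_n=-1\}=K_-$. For small, rapidly decreasing $\varepsilon_n>0$, the function
\[
\tilde\psi=\Big(1-\sum\varepsilon_n\Big)\psi+\sum\varepsilon_n\psi_n
\]
lies in $\cY$ and is close to $\psi$. It equals $1$ near $K_+$, and it equals $-1$ exactly on $K_-$. Let $Q$ be its pressure function. The first property gives $h_1>\log2$ with $Q(t)-t\ge h_1$ for all $t$. The second, with upper semi-continuity of entropy, gives $Q(-t)-t\to\log2$ as $t\to+\infty$. Hence $\Delta_{\tilde\psi}(t)>0$ for large $t$. The opposite sign is symmetric.

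(2) Convergence of differentiable convex functions to a differentiable limit implies locally uniform convergence of the derivatives. So having only simple zeros in $[1/m,m]$ is an open condition. The function $H(s,t)=\Delta_{\psi+sg}(t)$ is real analytic, and for $t>0$
\[
\partial_sH=t\Big(\int g\,d\mu_++\int g\,d\mu_-\Big)>0 .
\]
Here $\mu_\pm$ are the equilibrium states of $\pm t(\psi+sg)$, which have full support \cite{Bow}. So $\{H=0,\ t>0\}$ is a smooth curve. Apply Sard's theorem to its projection on the $s$-axis. For almost every $s$, all positive zeros of $H(s,\cdot)$ are simple.

(3) The map $F_\psi$ exchanges the regions $x>0$ and $x<0$, whose union is dense. On the first region, $F_\psi^n$ adds $S_n\psi$ to $\log x$ for even $n$. So it suffices to obtain the following open condition, for $U,U'$ in a countable base of $\bT^2$ and a rational open interval $I$: there are an even $n>0$ and $z\in U\cap A^{-n}U'$ with $S_n\psi(z)\in I$.

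The stable sets of $K_+$ and $K_-$ are dense. Hence a generic $z\in U$ has a dense forward orbit and sums $S_n\psi(z)$ unbounded above and below. For such $z$ we have $S_ng(z)\to\infty$, and $|S_n\psi(z)|\le2$ for infinitely many even $n$. Fix an even $k$ such that the image under $A^k$ of every unstable segment of length one meets $U'$.

For each of these $n$, choose $z_n$ in the unstable leaf of $z$ such that $A^nz_n$ is within leaf distance $1$ of $A^nz$ and $A^{n+k}z_n\in U'$. Then $z_n\to z$. Since $\psi$ and $g$ are Lipschitz, $S_{n+k}\psi(z_n)$ stays bounded while $S_{n+k}g(z_n)\to\infty$. So $S_{n+k}(\psi+s_ng)(z_n)\in I$ for suitable $s_n\to0$.
\end{proof}

Take $\psi$ as in Lemma~\ref{l:gen}. The odd analytic function $\Delta_\psi$ has positive zeros $t_1<t_2<\cdots\to\infty$, all simple. By Lemma~\ref{l:max}, $P$ is analytic outside $\{0,\pm t_1,\pm t_2,\dots\}$ and has a corner at each $\pm t_n$. At such a parameter, the equilibrium states of the two invariant tori are both equilibrium states for $F_\psi$, and their averages differ. Since $Q(t)\ge\log2+|t|$ and $|\psi|\le1$, both have entropy at least $\log2$. \qed

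\section{Proof of Theorem~\ref{t5}}\label{s:chain}

We recall what we need from \cite[Sections 1.2, 1.4, and 1.6]{BCS}. A \emph{$(\chi,\varepsilon)$-Pesin block} is a set $\mathcal B$ along whose orbits there is a splitting $E^-\oplus E^+$ such that, for some $K$,
\[
\max\big\{\lVert dF^k|_{E^-(F^ny)}\rVert,\ \lVert dF^{-k}|_{E^+(F^ny)}\rVert\big\}\le Ke^{-\chi k+\varepsilon|n|}
\]
for all $y\in\mathcal B$, $n\in\bZ$, and $k\ge0$.

The hyperbolic ergodic measures are carried by disjoint invariant sets called \emph{Borel homoclinic classes}. Each consists of recurrent points that are homoclinically related, so it lies in one chain recurrence class. If $\varepsilon$ is small, nearby points of a Pesin block have transversely intersecting invariant manifolds, by the stable manifold theorem. So the ergodic measures giving positive mass to the block belong to finitely many Borel homoclinic classes.

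For such a class $X$, let $P_X(\phi)$ be the supremum of $h(\mu)+\int\phi\,d\mu$ over the invariant measures on $X$. We use the following result of \cite[Section 1.6]{BCS}.

\begin{quote}
Let $\phi$ and $\phi_1$ be H\"older. Suppose there is $\chi>0$ such that for every $\varepsilon>0$ there are a Borel $(\chi,\varepsilon)$-Pesin block $\mathcal B$ and numbers $P_0<P_X(\phi)$ and $\tau>0$ with the following property: every ergodic $\mu$ on $X$ with $h(\mu)+\int\phi\,d\mu>P_0$ satisfies $\mu(\mathcal B)>\tau$. Then $s\mapsto P_X(\phi+s\phi_1)$ is real analytic near $0$.
\end{quote}

Let $t_0$ be a parameter at which $P$ is not minimal. The slopes of the supporting lines at $t_0$ have a common sign and are bounded away from zero. Replacing $F$ by $F^{-1}$ if necessary, assume that they are negative. Put $u=-\varphi$. There is $\chi>0$ such that $\int u\,d\mu>3\chi$ for every equilibrium state $\mu$ of $t_0\varphi$. We take $\chi$ smaller than the rates of hyperbolicity of $E^s$ and $E^u$.

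\begin{lemma}\label{l:spr}
For every $\varepsilon>0$ there are a Borel $(\chi,\varepsilon)$-Pesin block $\mathcal B$ and $P_0<P(t_0)$ such that $\mu(\mathcal B)\ge1/2$ for every invariant $\mu$ on $\Lambda$ with $h(\mu)+t_0\gamma(\mu)>P_0$.
\end{lemma}

\begin{proof}
Put $\Theta=3\chi+\sup|u|$ and choose $\beta>0$ with $4\beta\Theta\le\min\{\chi,\varepsilon\}$. Entropy is upper semi-continuous \cite{New}, so the equilibrium states of $t_0\varphi$ form a non-empty compact set. Their ergodic components are again equilibrium states. Hence each of them gives full mass to the increasing union of the relatively open sets
\[
U_m=\{y\in\Lambda\colon S_nu(y)>3\chi n\text{ for some }1\le n\le m\}.
\]
By compactness there is $m$ with $\mu(U_m)>1-\beta$ for all equilibrium states. By upper semi-continuity again, this inequality holds whenever $h(\mu)+t_0\gamma(\mu)>P_0$, for some $P_0<P(t_0)$.

Call a time $j$ \emph{bad} for $y$ if $F^jy\notin U_m$. Let $\mathcal B$ be the set of $y\in\Lambda$ such that, for every $n\ge1$, each of the intervals $[0,n)$ and $[-n,0)$ contains at most $4\beta n$ bad times. The maximal ergodic theorem gives $\mu(\mathcal B)\ge1/2$ for the measures above.

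For $y\in\mathcal B$, the interval $[n-k,n)$ contains at most $4\beta(|n|+k)$ bad times. Cut it, from left to right, into bad times, blocks of length at most $m$ on which the average of $u$ exceeds $3\chi$, and a remainder shorter than $m$. This gives
\[
S_ku(F^{n-k}y)\ge3\chi k-\Theta\big(m+4\beta(|n|+k)\big)\ge\chi k-\varepsilon|n|-\Theta m .
\]
So $\mathcal B$ is a Pesin block with $E^-=E^s$ and $E^+=E^c\oplus E^u$.
\end{proof}

Apply Lemma~\ref{l:spr} with one small $\varepsilon$. The ergodic measures on $\Lambda$ with $h(\mu)+t_0\gamma(\mu)>P_0$ are hyperbolic and are carried by finitely many Borel homoclinic classes $X_j$. These lie in $\Lambda$, because $\Lambda$ is a chain recurrence class. Since $\varphi$ is bounded,
\[
P(t)=\max_jP_{X_j}(t\varphi)\qquad\text{for }t\text{ near }t_0 ,
\]
and we may discard the classes with $P_{X_j}(t_0\varphi)<P(t_0)$. The potential $\varphi$ is H\"older, because $E^c$ is. By Lemma~\ref{l:spr}, the quoted result applies to each remaining class with $\phi=t_0\varphi$ and $\phi_1=\varphi$. This proves the first assertion.

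A maximum of finitely many analytic functions is analytic in a punctured neighborhood of each point, and $P$ is constant on the interval where it is minimal. This gives the second assertion. \qed

\end{document}
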